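\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gpf}{\mathcal{E}^{\mathrm{GP}}}
\newcommand{\gpe}{E^{\mathrm{GP}}}
\newcommand{\gpm}{\Psi^{\mathrm{GP}}}
\newcommand{\ab}{\mathcal{A}_{\mathrm{bulk}}}
\newcommand{\Er}{E_{\mathrm{ring}}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\curl}{curl}
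\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Onset and Breakdown of the Vortex Ring\\ in Fast Rotating Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gross-Pitaevskii energy on the unit disc, with coupling $\ep^{-2}$, at rotation speeds $\Om=\Om_0\,\ep^{-2}|\log\ep|^{-1}$. Rougerie showed that for $\Om_0$ slightly below $2/(3\pi)$ the vorticity concentrates on a circle. For all values of $\Om_0$, we reduce the problem to a gas of point vortices with an error that is negligible per vortex. This determines the third critical speed up to the constant term of its expansion. Just below that speed the vortices form a single row with asymptotically equal spacing. We prove that the row survives exactly until $2/(3\pi)-\Om_0\sim(2/\pi)|\log\ep|^{-1/2}$, and we compute the vortex density at all lower values of $\Om_0$. The sharp threshold follows from an inequality for the discriminant of points lying near a circle.
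\end{abstract}

\tableofcontents

\section{Introduction}

A Bose-Einstein condensate in a trap steeper than harmonic can be rotated arbitrarily fast. As the speed grows it first fills with vortices, and then becomes a thin annulus. Beyond a third critical speed $\Om_{c3}$ it expels its vortices into the central hole, forming a giant vortex \cite{FB}. This paper describes the last of these transitions.

We use the model of \cite{CY,CRY,R}. On the unit disc $\mathcal B$ let
\begin{equation}
\gpf[\Psi]=\int_{\mathcal B}|(\nabla-i\Om x^\perp)\Psi|^2-\Om^2r^2|\Psi|^2+\ep^{-2}|\Psi|^4 .
\end{equation}
We write $\gpe$ for its minimum under the constraint $\int|\Psi|^2=1$, and $\gpm$ for any minimizer. Throughout, $\ep\to0$ and
\begin{equation}\label{regime}
L:=|\log\ep|,\qquad \Om=\frac{\Om_0}{\ep^2L},\qquad \Om_1:=\frac2{3\pi}-\Om_0 .
\end{equation}
The number $\Om_0$ may depend on $\ep$ but stays in a compact subset of $(0,\infty)$.

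For $L\ll\Om\ll\ep^{-2}L^{-1}$ the vortices are uniformly distributed \cite{CY,CPRY}. Correggi, Rougerie and Yngvason \cite{CRY} proved that the bulk contains no vortex if $\Om_0>2/(3\pi)$ is fixed. Rougerie \cite{R} considered the range
\begin{equation}\label{Rrange}
L^{-1}\log L\ll\Om_1\ll1 .
\end{equation}
He proved that there are then of the order of $\Om_1/\ep$ vortices, and that their distribution is close, in a weak norm, to the uniform measure on a circle. Correggi and Rougerie \cite{CR} later studied the mean vortex density near the \emph{first} critical speed, and discussed a possible extension to \eqref{regime}. The giant vortex transition in soft traps is of a different nature, see \cite{CD}.

These results leave three questions open. What happens when $\Om_1$ is smaller than in \eqref{Rrange}? Is the ring really one row of equally spaced vortices? And what replaces it when $\Om_1$ is not small? We find that vortices appear at
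\[
\Om_1=\frac{2}{3\pi}\,\frac{\log L+c_0+o(1)}{L},
\]
with an explicit constant $c_0$. They form one regular row up to
\[
\Om_1=\frac{2+o(1)}{\pi\sqrt L},
\]
and not beyond. For larger $\Om_1$ they fill a band whose edges and density we compute.

\subsection{Statement of the Main Results}

The relevant parameters are
\begin{equation}
\ell=\frac1{\sqrt\pi\,\ep\Om},\qquad P=\frac{2\pi}\ell,\qquad \beta=\frac{2}{\pi\ep^2\Om}=\frac{2L}{\pi\Om_0},\qquad \eta^2=\frac{\sqrt\pi\,\ep}{\beta}.
\end{equation}
We use the conformal, orientation preserving coordinates $z=(x,y)$ given by
\[
r=e^{\ell(y-1)},\qquad\theta=-\ell x .
\]
The condensate then essentially occupies the cylinder $\Sigma=(\R/P\Z)\times(0,1)$, with density proportional to $y$. The size of a vortex core is of order $\eta$. We set $\ab=\{L^{-1}\le y\le1-L^{-1}\}$.

The giant vortex energy is defined on the annulus $\mathcal A=\{-1<y<1\}$, with a real winding number:
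\begin{equation}\label{Ehat}
\hat E=\min\Big\{\int_{\mathcal A}|\nabla f|^2+\Big(\frac{k^2}{r^2}-2k\Om\Big)f^2+\frac{f^4}{\ep^2}\ :\ f=f(r)\in\R,\ \int_{\mathcal A}f^2=1,\ k\in\R\Big\}.
\end{equation}
Here the integrals are in the original variables. For a minimizing pair with $f>0$ we put $u=\gpm/(fe^{ik\theta})$. The vorticity is $\mu=\curl\jj$, where $\jj=\mathrm{Im}(\bar u\nabla u)$.

Let $\LL=-\nabla\cdot y^{-1}\nabla$. Let $G$ be its Green function on $\Sigma$, so that $\LL G(\cdot,a)=2\pi\delta_a$ and $G=0$ on $\dd\Sigma$. It is the $P$-periodization in $x$ of
\begin{equation}\label{Gseries}
G_\infty(x;y,y')=2\pi yy'\sum_{p\ge1}\frac{J_1(j_py)J_1(j_py')}{j_pJ_2(j_p)^2}\,e^{-j_p|x|},
\end{equation}
where $j_p$ are the positive zeros of the Bessel function $J_1$. We also need the constant $\gamma$ of Bethuel, Brezis and H\'elein \cite{BBH}. If $D(a,s)$ denotes the disc of center $a$ and radius $s$, then as $s\to\infty$
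\begin{equation}\label{BBH}
I(s):=\min_{v=z/|z|\text{ on }\dd D(0,s)}\ \frac12\int_{D(0,s)}|\nabla v|^2+\half(1-|v|^2)^2=\pi\log s+\gamma+o(1).
\end{equation}
With the modified Bessel functions $I_1,K_1$, define
\begin{gather}
R(y)=\log(8y)-2-2y\int_0^\infty\frac{K_1(k)}{I_1(k)}I_1(ky)^2\,dk,\qquad w(y)=\half\log y+\frac\gamma\pi+R(y),\\
c_0=\log\frac3{\sqrt\pi}+2w(\half),\qquad\La=\log\frac1\eta+w(\half),\qquad\la=\frac\beta{12}-\frac\La2 .
\end{gather}
Thus $\La\sim L/2$. The number $\la$ measures the distance to the transition. Indeed, if $t$ is defined by
\begin{equation}\label{deft}
\Om=\frac{2}{3\pi\ep^2\,(L+\log L+c_0+t)},
\end{equation}
then $4\la=t-\log(\beta/3L)=t+O\big((|t|+\log L)/L\big)$. In the range \eqref{Rrange} one has $\la\sim\frac{3\pi}8L\Om_1$.

\begin{teo}[\textbf{The third critical speed}]\label{thm:crit}\mbox{}\\
If $\limsup t<0$, then for small $\ep$ no minimizer vanishes in $\{y\ge L^{-1}\}$, and $0\le\gpe-\hat E\le C$. If $\liminf t>0$, then for small $\ep$ every minimizer has at least $cP$ vortices in $\ab$.
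\end{teo}

Below the critical speed the vortices are governed by a renormalized energy. Put
\[
F_0(y)=-\tfrac23\beta y^2(1-y),\qquad \phi(y)=y\big(\log\tfrac1\eta+w(y)\big)+F_0(y),\qquad\phi_0(y)=\La y+F_0(y).
\]
Fix $y_1>0$ so small that $|F_0|\le\La y/4$ on $[0,1]\setminus[2y_1,1-2y_1]$, and let $K=\{y_1\le y\le1-y_1\}$. For a finite family $X$ of points $a=(x_a,y_a)\in K$, repetitions allowed, set
\begin{equation}\label{defH}
\HH(X)=\sum_{a\in X}\phi(y_a)+\sum_{a\ne b}G^\La(a,b),\qquad G^\La=\min(G,\sqrt\La).
\end{equation}
Sums over $a\neq b$ run over ordered pairs of distinct members of the family. The truncation is a convenience, and we shall see that it is inactive for minimizers. In $\min\HH$ the number of points is free.

\begin{teo}[\textbf{Energy asymptotics}]\label{thm:energy}\mbox{}\\
Assume $\liminf\la>0$. Then
\begin{equation}
\gpe=\hat E+\frac2\ell\big(\min\HH+o(P\la)\big).
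\end{equation}
For every minimizer there are a union of sectors of total angle at most $L^{-10}$, and finitely many disjoint discs of radii at most $\ep^{1/20}$ in the coordinates $(x,y)$, with the following properties.
\begin{enumerate}
\item The discs cover the zeros of $\gpm$ that lie in $\ab$ outside the sectors.
\item A subfamily of discs of degree one has a set of centers $X$ with $\HH(X)=\min\HH+o(P\la)$. The absolute values of the degrees of all other discs add up to $o(P\la)$.
\item For Lipschitz $f$ supported in $\ab$, $\int f\mu=2\pi\sum_{a\in X}f(a)+o(P\la)\|f\|_{W^{1,\infty}}$.
\end{enumerate}
\end{teo}

We call the points of $X$ the vortices of $\gpm$ and write $N=|X|$. The next two theorems show that $N$ is of order $P\la$, so the errors above are $o(1)$ per vortex.

Let $W(x)=G_\infty(x;\half,\half)$. A regular row on the circle $y=\half$, with $\nu$ vortices per unit length, has energy per unit length
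\[
e(\nu)=-\la\nu+2\nu\sum_{k\ge1}W(k/\nu).
\]
This function is strictly convex. For $\la>0$ it has a unique minimizer $n=n(\la)>0$, and $n\sim8\la/(3\pi)$ as $\la\to\infty$ (Appendix B). We put
\[
y_*=\frac12+\frac\la\beta,\qquad \Er=P\Big(e(n)-\frac{\la^2}{3\beta}\,n\Big).
\]

\begin{teo}[\textbf{The vortex ring and its exact range}]\label{thm:ring}\mbox{}\\
Assume $\liminf\la>0$.
\begin{enumerate}
\item If $\limsup\la/\sqrt L<3/4$, then $\min\HH=\Er+o(P\la)$ and $N=nP(1+o(1))$. Label the vortices cyclically by increasing $x$. Uniformly for all but $o(N)$ indices $i$,
\begin{equation}\label{crystal}
y_i=y_*+o(L^{-1/2}),\qquad n\,(x_{i+1}-x_i)=1+o(1).
\end{equation}
\item If $\liminf\la/\sqrt L>3/4$, there is $c>0$ such that for small $\ep$ and every $\bar y$, at least $cN$ vortices satisfy $|y_a-\bar y|\ge cL^{-1/2}$.
\end{enumerate}
\end{teo}

The threshold $\la\sim\frac34\sqrt L$ corresponds to $\Om_1\sim\frac2\pi L^{-1/2}$.

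For $\la>0$, that is $\La/\beta<1/6$, define $y_-<\half<y_+<1$ by
\begin{equation}\label{ypm}
y_-=\sqrt{\frac{3\La}{2\beta}},\qquad\frac{2y_+(1-y_+)^2(2+y_+)}{3(1+y_+^2)}=\frac\La\beta .
\end{equation}
We call $\{y_-\le y\le y_+\}$ the \emph{band}, and we set
\begin{equation}
d\nu_0=\frac1{2\pi}\Big(\beta-\frac\La{2y^2}\Big)\mathbf 1_{\{y_-\le y\le y_+\}}\,dx\,dy,\qquad n_0=\frac{\nu_0(\Sigma)}P .
\end{equation}

\begin{teo}[\textbf{The vortex band}]\label{thm:band}\mbox{}\\
Assume $\la\gg\log L$. Then
\[
\min\HH=\frac12\int\phi_0\,d\nu_0+O(P\la\log L),
\]
and the integral is of order $-P\la^2$. All but $o(N)$ vortices lie within $CL^{-1/2}$ of the band. For every fixed continuous function $f(\theta,y)$ on $\mathbb S^1\times[0,1]$,
\[
\sum_{a\in X}f(a)=\int f\,d\nu_0+o(n_0P).
\]
\end{teo}

\begin{rem}
\begin{enumerate}
\item The lower bound on $\Om_1$ in \eqref{Rrange} is described as technical in \cite{R}. By Theorem \ref{thm:crit} it cannot simply be dropped, because the bulk is vortex free for $0<\Om_1\le0.2\,L^{-1}\log L$.
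\item In the range \eqref{Rrange}, Theorem \ref{thm:band} gives $N\sim\frac43\sqrt\pi\,\Om_1/\ep$ and $\gpe-\hat E\sim-\pi\Om_1^2/(3\ep^2)$, in agreement with \cite{R}. Theorem \ref{thm:ring} shows that the circle found there is a single row in only part of that range.
\item For fixed $\Om_0<2/(3\pi)$ one has $\La/\beta\to\pi\Om_0/4$. In the original variables the vortex density in the band is then $\frac\Om\pi\big(1-\frac{\pi\Om_0}{8y^2}\big)$. This is the local law of \cite{SR,CR}. The band is the contact set of an obstacle problem, as in \cite{SS,BJOS}, and it is strictly smaller than the region where $\phi_0<0$.
\item Theorems \ref{thm:ring} and \ref{thm:band} allow $o(N)$ exceptional vortices, and we do not identify the microscopic pattern when $\la>\frac34\sqrt L$. For $\la\gg\sqrt L$ one expects the triangular lattice, in view of \cite{SS2} and of the recent preprint \cite{OAI}. We do not prove this.
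\end{enumerate}
\end{rem}

\subsection{Formal Derivations}

This subsection is heuristic and is not used in the proofs.

After the giant vortex is factored out, a vortex at height $y$ costs $2\pi y(\log\frac1\eta+w(y))$ and gains $2\pi|F_0(y)|$ from the rotation. The balance is $2\pi\phi(y)$, and
\begin{equation}\label{phi}
\phi(y)=y\Big(-2\la+\tfrac23\beta(y-\half)^2+w(y)-w(\half)\Big).
\end{equation}
Vortices thus become favorable, near $y=\half$, when $\la$ crosses $0$. On that circle they repel each other through the convex potential $W$, which makes equal spacing optimal.

At short distances $G\approx-\half\log|a-b|$. Moving the vortices of a row alternately up and down by $\xi/n$ therefore changes the energy per vortex by
\[
\frac{\beta\xi^2}{3n^2}-\frac12\log\cosh(\pi\xi).
\]
The row is unstable when $3\pi^2n^2>4\beta$, which means $\la>\frac34\sqrt L$. This is the zigzag instability familiar from ion chains \cite{FDCM}. The difficulty is to exclude every other competitor up to that same value. This is done by Proposition \ref{pro:disc}.

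Energy expansions with an error $o(1)$ per vortex are known in fixed domains, see \cite{BBH,IM,SS2}. Here the cylinder has length $P\sim\ep^{-1}L^{-1}$ and the density vanishes on one side. We use the division into good and bad cells of \cite{CRY}. We then complete a square with the potential of a suitably \emph{selected} family of vortices. The selection yields a pointwise bound on this potential, which controls all the remaining vortices.

Sections \ref{sec:up} and \ref{sec:low} contain the energy upper and lower bounds. Section \ref{sec:vort} analyzes $\HH$ and proves the theorems. Appendix A treats the giant vortex profile, and Appendix B the Green function and the obstacle problem.

\medskip\noindent\textbf{Conventions.} Constants $c,C>0$ depend only on the range of $\Om_0$ and on the bounds assumed on $\la$. We cut $\R/P\Z$ into equal intervals of length between $1$ and $2$. A \emph{cell} is the part of $\mathcal A$ above one of them. We write $x_{ab}=x_a-x_b\in[-P/2,P/2)$ and $y_{ab}=y_a-y_b$. Errors due to periodization are exponentially small in $P$ and are absorbed in the other remainders. The words subharmonic and superharmonic refer to $\LL$.

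\section{Energy Upper Bound}\label{sec:up}

\subsection{Energy decoupling}

Put $\psi=\sqrt{\pi\ell}\,\Psi$ and $Y=1+(r^2-1)/(2\ell)$. Then $dY=r^2dy$, and $Y=y+O(\ell)$ on $\mathcal A$. From now on, integrals are taken with respect to $dx\,dy$. The mass constraint reads $\int r^2|\psi|^2=P/2$. Under this constraint, $\pi\ell\,\gpf[\Psi]$ equals a constant plus
\begin{equation}\label{scaled}
\int_{y<1}|\dd_y\psi|^2+|(\dd_x+i\ell\Om r^2)\psi|^2+\frac{r^2}{2\eta^2}\big(|\psi|^4-2Y|\psi|^2\big).
\end{equation}
The minimizer of \eqref{Ehat} becomes $g(y)e^{-i\omega x}$. With $B=\ell\Om r^2-\omega$ and a Lagrange multiplier $m$, it satisfies
\begin{equation}\label{ELg}
-g''+B^2g+\frac{r^2}{\eta^2}(g^2-Y-m)g=0,\qquad g'(\pm1)=0,\qquad\int_{-1}^1Bg^2\,dy=0 .
\end{equation}
The last identity expresses optimality in $\omega$. It implies that $F(y)=2\int_{-1}^yBg^2$ vanishes at both ends of $[-1,1]$. The following is proved in Appendix A.

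\begin{lem}[\textbf{The giant vortex profile}]\label{lem:g}\mbox{}\\
On $[-1,1]$ we have
\[
|m|+|g^2-\max(y,0)|\le\eta^{1/2},\qquad|B|\le C\La,\qquad|F|\le C\La g^2\min\big(\max(y,0)+\eta^{1/3},\,1-y\big).
\]
Moreover $g\le e^{-c/\eta}$ on $[-1,-\half]$, and $|F-F_0|\le C\La\eta^{1/2}$ on $[0,1]$.
\end{lem}

Write $\psi=ge^{-i\omega x}u$ on $\mathcal A$. Then $u(x+P,y)=e^{i\omega P}u(x,y)$, so $|u|$, $\jj$ and $\mu$ are periodic. Also $|\mu|\le|\nabla u|^2$. We replace $Y$ by $Y+m$ in \eqref{scaled}, which only changes the constant, and use \eqref{ELg} as in \cite{LM,CRY}. This gives
\begin{equation}\label{decouple}
\pi\ell\,(\gpf[\Psi]-\hat E)\ge\E[u]:=\F[u]+\int_{\mathcal A}F\mu,\qquad\F[u]:=\int_{\mathcal A}g^2|\nabla u|^2+\frac{r^2g^4}{2\eta^2}(1-|u|^2)^2 .
\end{equation}
We have used $\int2Bg^2\,\jj_x=\int F\mu$. The difference between the two sides of \eqref{decouple} is the integral over $\{y<-1\}$. It is nonnegative because $Y+m<0$ there, and it vanishes if $\Psi$ is supported in $\overline{\mathcal A}$.

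\subsection{The trial function}

\begin{pro}[\textbf{Upper bound to the energy}]\label{pro:up}\mbox{}\\
Let $X\subset K$ be a possibly empty set of points at mutual distances at least $c\La^{-1/2}$. Then
\[
\pi\ell\,(\gpe-\hat E)\le2\pi\HH(X)+o(1)|X|+C/P .
\]
\end{pro}

\begin{proof}
Each cell contains at most $C\La$ points, and $G^\La=G$ on pairs of points of $X$. Let $h=\sum_{a\in X}G(\cdot,a)$ and $s=\eta^{1/10}$.

\emph{Step 1: construction.} The field $-y^{-1}\nabla^\perp h$ has curl $2\pi\sum_a\delta_a$. It is therefore the gradient of a phase $\varphi$, defined modulo $2\pi$ on the strip $\R\times(0,1)$ with the lifts of the points removed. We set $v=e^{i\varphi}$ outside the discs $D(a,s)$. In $D(a,s)$ we set
\[
v=v_a\big(\sqrt{y_a}\,(z-a)/\eta\big)\,e^{i(\varphi-\theta_a)},
\]
where $\theta_a$ is the polar angle at $a$ and $v_a$ is a minimizer for $I(s\sqrt{y_a}/\eta)$. For $y<\eta$ we use instead $v(x,y)=v(x,\eta)$. Note that $|v|\le1$.

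\emph{Step 2: energy.} By Lemma \ref{lem:G}, on $\dd D(a,s)$ we have
\[
h=y_a\big(\log\tfrac1s+R(y_a)\big)+\sum_{b\ne a}G(a,b)+O(s\La^2).
\]
Integrating by parts, we obtain
\[
\int_{\Sigma\setminus\bigcup D(a,s)}y^{-1}|\nabla h|^2=2\pi\sum_a\Big(y_a\big(\log\tfrac1s+R(y_a)\big)+\sum_{b\ne a}G(a,b)+o(1)\Big).
\]
By Lemmas \ref{lem:g} and \ref{lem:G}, this equals the contribution to $\F[v]$ of the exterior of the discs, up to $O(\eta^{1/2}\La^C|X|)$.

In $D(a,s)$ we have $|\nabla(\varphi-\theta_a)|\le C(\La+|\log|z-a||)$ and $g^2=y_a+O(s)$. This disc therefore contributes
\[
2y_aI(s\sqrt{y_a}/\eta)+o(1)=2\pi y_a\Big(\log\frac{s\sqrt{y_a}}\eta+\frac\gamma\pi\Big)+o(1).
\]
The vorticity of $v$ is supported in the discs. In each of them it has integral $2\pi$ and total variation at most $C\La$. Hence $\int F\mu=2\pi\sum_a(F_0(y_a)+o(1))$. Altogether, $\E[v]=2\pi\HH(X)+o(1)|X|$.

\emph{Step 3: periodicity and mass.} The correct quasi-periodicity is obtained by multiplying $v$ by $e^{i\kappa x}$ with a suitable $|\kappa|\le\pi/P$. Since $\int Bg^2=0$, this changes $\E$ by
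\[
\kappa^2\int g^2|v|^2+2\kappa\int g^2\,\jj_x+2\kappa\int Bg^2(|v|^2-1)\le C(1+|X|)/P .
\]
Next we cut $v$ off between $y=-\half$ and $y=-1$, at an exponentially small cost.

Finally we multiply by the constant $c_*\ge1$ that restores the mass. Each disc has a mass defect $O(s\eta\sqrt\La)$, by the Cauchy-Schwarz inequality. Thus $c_*^2-1\le Cs\eta\sqrt\La\,|X|/P+e^{-c/\eta}$. We also have $(1-c_*^2|v|^2)^2\le(1-|v|^2)^2+(c_*^2-1)^2$ and $|X|\le C\La P$. The cost of the normalization is therefore at most $s\La^C|X|+1/P$. We conclude with the case of equality in \eqref{decouple}.
\end{proof}

\section{Energy Lower Bound}\label{sec:low}

In this section $u$ is any smooth quasi-periodic function on $\overline{\mathcal A}$, and we write $\F=\F[u]$. We use three scales,
\[
s_0=\eta^{1/10},\qquad s_1=e^{\sqrt\La}s_0,\qquad s_2=e^{\sqrt\La}s_1 .
\]
The ratio of two consecutive scales exceeds every power of $\La$, but its logarithm is much smaller than $\La$.

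Below we attach to $u$ a family of signed vortices, and a subfamily $S$ of positive vortices lying in $K$. A member of $S$ is \emph{isolated} if no other vortex lies within distance $s_2$ of it. Let
\[
\mathcal D=\#\{a\in S\text{ not isolated}\}+\sum_{\text{vortices }a\notin S}y_a .
\]

\begin{pro}[\textbf{Lower bound to the energy}]\label{pro:low}\mbox{}\\
Uniformly in $u$,
\[
\E[u]\ge2\pi\HH(S)-o(1)|S|+c\La\mathcal D+\half\La^{-2}\F .
\]
\end{pro}

\subsection{Preliminary constructions}

A cell is \emph{bad} if it contributes more than $\La^{20}$ to $\F$. We choose two cut-off functions with values in $[0,1]$.
\begin{itemize}
\item $\chi_1(x)$ vanishes within distance $\half$ of the bad cells. It equals $1$ on the cells that are neither bad nor next to a bad cell, and $|\chi_1'|\le C$.
\item $\chi_2(y)$ is supported in $[\La^{-4},1-\La^{-4}]$. It equals $1$ on $[2\La^{-4},1-2\La^{-4}]$, and $|\chi_2'|\le C\La^4$.
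\end{itemize}
Put $\chi=\chi_1\chi_2$, and let $\mathcal R$ be the closed $\La^{-5}$-neighborhood of its support.

We use two facts from the vortex ball method of Jerrard and Sandier \cite{Je,Sa}, see \cite[Chapter 4]{SS}.
\begin{enumerate}
\item[(V1)] Suppose that $\int_O|\nabla|u||^2+\eta^{-2}(1-|u|^2)^2\le M$, and let $0<\tau<1$. The points of $O$ at distance more than $\eta$ from $\dd O$ at which $||u|-1|\ge\tau$ can be covered by finitely many discs, with radii adding up to at most $C\eta M\tau^{-2}$.
\item[(V2)] Given $T>0$, successive dilations and pairwise mergings turn finitely many closed discs into disjoint closed discs that cover them. At each stage, the radius of a disc is at most $e^T$ times the sum of the radii of the original discs it contains. If $v$ is $\mathbb S^1$-valued on a final disc $D$ minus the original discs, its Dirichlet integral there is at least $2\pi T|\deg(v,\dd D)|$.
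\end{enumerate}
By (V1), the set $\mathcal R\cap\{||u|-1|\ge\La^{-2}\}$ is covered by discs of total radius at most $\eta\La^q$ per cell, for some fixed $q$. We apply (V2) with $e^T=s_0\eta^{-1}\La^{-q-1}$. No disc ever reaches radius $1/10$. Indeed, the first one to do so would have radius at most $1/5$, so it would contain original discs from a bounded number of cells only, and its radius would be $O(s_0)$. Hence the final discs that meet a given cell have total radius at most $s_0$.

A final disc $D\subset\mathcal R$, with center $a$ and degree $d$, satisfies
\begin{equation}\label{ball}
\int_Dg^2|\nabla u|^2\ge2\pi|d|\,y_a\Big(\log\frac{s_0}\eta-C\log\La\Big).
\end{equation}
We count it as $|d|$ \emph{vortices} located at $a$, each with sign $d_a=\mathrm{sign}\,d$. There are at most $\La^C$ vortices in a cell.

The first estimate below is the usual Jacobian estimate \cite{JS}. The second one disposes of the bad cells.

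\begin{lem}[\textbf{Jacobian estimates}]\label{lem:jac}\mbox{}\\
For Lipschitz $f$,
\begin{equation}\label{jac1}
\Big|\int\chi f\mu-2\pi\sum_ad_a(\chi f)(a)\Big|\le\La^Cs_0\|f\|_{W^{1,\infty}}\F .
\end{equation}
Suppose in addition that $|f|\le C\La$, that $|\nabla f|\le\eta^{-1/4}$, and that $\|\nabla f\|_{L^2}\le C\La^5$ on each cell. Then
\begin{equation}\label{jac2}
\Big|\int(1-\chi_1)\chi_2f\mu\Big|\le C\La^{-3}\F .
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde u=u/\max(|u|,\half)$. Its current differs from $\jj$ by at most $C|1-|u|^2|\,|\nabla u|$. In $\mathcal R$, its vorticity is supported in the discs and bounded by $C|\nabla u|^2$. On a disc of degree $d$ this vorticity has integral $2\pi d$. Since $g^2\ge\La^{-5}$ on $\mathcal R$, we get \eqref{jac1}.

For \eqref{jac2} we integrate by parts and use $|\jj|\le(1+|1-|u|^2|)|\nabla u|$. On the support of $\chi_2$ we have $g^2\ge\La^{-4}/2$. A cell of energy $E$ therefore contributes at most $C\La^7\sqrt E+\eta^{1/2}E$. Only the bad cells and their neighbors contribute. A good neighbor has less energy than the adjacent bad cell, and $\sqrt E\le\La^{-10}E$ in a bad cell. This proves \eqref{jac2}.
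\end{proof}

\subsection{Selection of the vortices}

A \emph{candidate} is a positive vortex $a$ with $\chi(a)>0$ and $F_0(y_a)+\half\La y_a<0$. Candidates lie in $K$. For a candidate $a$ put
\[
h_a=\min(G(\cdot,a),M_a),\qquad M_a=\min_{\dd D(a,s_1)}G(\cdot,a)=y_a\big(\log\tfrac1{s_1}+R(y_a)\big)+O(\La s_1).
\]
The function $h_a$ is constant on $D(a,s_1)$ and equals $G(\cdot,a)$ outside $D(a,2s_1)$. Moreover $|\nabla h_a(z)|\le C/\max(s_1,|z-a|)$.

Among all subfamilies of the candidates, let $S$ minimize
\[
\sum_{a\in S}\big(F_0(y_a)+\half\La y_a\big)+\sum_{a\ne b\in S}h_b(a),
\]
and let $h=\sum_{a\in S}h_a$. By \eqref{ball} we have $|S|\le\F$.

\begin{lem}[\textbf{Bounds on the potential}]\label{lem:sel}\mbox{}\\
Each cell contains at most $C\La$ members of $S$, and $F_0+2h\le0$ in $\Sigma$. At a positive vortex $a\notin S$ with $\chi(a)>0$ we have $(F_0+2h)(a)\ge-0.51\,\La y_a$.
\end{lem}

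\begin{proof}
We have $h_a(b)=h_b(a)$ unless $|a-b|\le2s_1$, and in that case the difference is $O(\La s_1)$. Adding a candidate to $S$ does not lower the minimized quantity. This gives the last claim for candidates. For the other vortices it follows from $h\ge0$.

Removing $a\in S$ does not lower that quantity either. Hence
\[
(F_0+2h)(a)\le-\half\La y_a+2M_a+o(1)\le-\tfrac14\La y_a .
\]
In particular $h(a)\le C\La$. Now $h_b(a)\ge c$ when $b$ is in the same cell as $a$, and $h_b(a)\ge c\La$ when $|a-b|\le s_2$. So there are at most $C\La$ members of $S$ in a cell, and at most $C$ within distance $s_2$ of $a$.

The gradient bound on the $h_b$ now gives $h\le h(a)+C$ on $D(a,2s_1)$. Therefore $F_0+2h\le0$ on these discs. Outside them $\LL(F_0+2h)=-2\beta<0$, and $F_0+2h=0$ on $\dd\Sigma$. The maximum principle concludes the proof.
\end{proof}

The measure $\sigma_a=\LL h_a$ is nonnegative, and $h_a\le G(\cdot,a)$. Hence
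\[
\int y^{-1}\nabla h_a\cdot\nabla h_b=\int h_a\,d\sigma_b\le\int G(\cdot,a)\,d\sigma_b=2\pi h_b(a).
\]
Summing over $a$ and $b$, we find
\begin{equation}\label{dirh}
\int_\Sigma y^{-1}|\nabla h|^2\le2\pi\sum_{a\in S}h(a)\le C\La|S| .
\end{equation}

\begin{lem}[\textbf{Energy of an isolated vortex}]\label{lem:iso}\mbox{}\\
If $a\in S$ is isolated, the disc $D(a,s_1)$ contributes to $\F$ at least
\[
2\pi y_a\Big(\log\frac{s_1\sqrt{y_a}}\eta+\frac\gamma\pi\Big)-o(1).
\]
\end{lem}

\begin{proof}
Let $\eta'=\eta/\sqrt{y_a}$ and $e_u=|\nabla u|^2+(1-|u|^2)^2/(2\eta'^2)$. On this disc the energy density is $y_a(1+O(s_1))e_u$.

Call $t\in(\La^2s_0,s_1)$ \emph{regular} if $\dd D(a,t)$ meets none of the final discs. The remaining values of $t$ have measure $O(\La^{-2})$ for $dt/t$. On a regular circle $u$ has degree one and $||u|-1|\le\La^{-2}$. Thus
\[
p(t):=t\int_{\dd D(a,t)}e_u\ge2\pi(1-\La^{-2})^2 .
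\]
Suppose first that $p\ge2\pi+\La^{-1/4}$ at every regular $t$. Together with \eqref{ball}, this gives $\int_{D(a,s_1)}e_u\ge2\pi\log(s_1/\eta)+\La^{1/4}-C\log\La$, which is more than we need.

Otherwise, pick a regular $t$ with $p(t)<2\pi+\La^{-1/4}$. On that circle write $u=|u|e^{i(\theta_a+\varphi)}$. Then
\[
\int_0^{2\pi}(\dd_\theta|u|)^2+(\dd_\theta\varphi)^2+\frac{t^2}{\eta'^2}(1-|u|^2)^2\,d\theta\le C\La^{-1/4}.
\]
On $t\le|z-a|\le2t$, interpolate linearly from $|u|$ to $1$ and from $\varphi$ to its mean. This extension has energy $2\pi\log2+o(1)$. By \eqref{BBH},
\[
\int_{D(a,t)}e_u\ge2I(2t/\eta')-2\pi\log2-o(1)=2\pi\log(t/\eta')+2\gamma-o(1).
\]
The regular circles between $t$ and $s_1$ add at least $2\pi\log(s_1/t)-o(1)$.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{pro:low}}

Write $\E[u]=\La^{-2}\F+(1-\La^{-2})\E'$, where $\E'=\F+(1-\La^{-2})^{-1}\int F\mu$.

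\emph{Step 1: completing the square.} Let $\tilde h$ be $h$ times a standard cut-off in $y$, equal to $0$ for $y\le\eta^{1/4}$ and to $1$ for $y\ge2\eta^{1/4}$. Put $A=g^{-2}\nabla^\perp\tilde h$. An integration by parts gives
\[
\int g^2|\nabla u|^2=\int g^2|(\nabla+iA)u|^2+2\int\tilde h\mu-\int g^2|A|^2|u|^2 .
\]
By Lemma \ref{lem:G}, $|A|\le Cs_1^{-1}\sum_{a\in S}e^{-|x-x_a|}\le C\La/s_1$. Replacing $|u|^2$ by $1$ in the last integral therefore costs at most $\La^Cs_1^{-2}\eta\sqrt{|S|\F}$. Replacing then $g^2$ by $y$ and $\tilde h$ by $h$ costs at most $\La^C\eta^{1/4}|S|$.

Let $\F_A$ denote $\F$ with $\nabla+iA$ in place of $\nabla$. By \eqref{dirh},
\begin{equation}\label{square}
\E'\ge\F_A+\int\Xi\mu-2\pi\sum_{a\in S}h(a)-\La^{-3}\F,\qquad\Xi:=\frac{F}{1-\La^{-2}}+2\tilde h .
\end{equation}

\emph{Step 2: the vorticity term.} Lemma \ref{lem:g} and the bound $0\le2h\le|F_0|$ give $(1-\chi_2)|\Xi|\le C\La^{-3}g^2$. Since $|\mu|\le|\nabla u|^2$, it follows that $|\int(1-\chi_2)\Xi\mu|\le C\La^{-3}\F$.

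We also have $|\Xi|\le C\La$, $|\nabla\Xi|\le C\La/s_1$, and $\|\nabla\Xi\|_{L^2}\le C\La^{3/2}$ on each cell. Lemma \ref{lem:jac} thus yields
\begin{equation}\label{Xi}
\int\Xi\mu\ge2\pi\sum_ad_a\chi(a)\,\Xi(a)-C\La^{-3}\F .
\end{equation}
At every vortex, $\Xi(a)=(F_0+2h)(a)+O(y_a/\La)$.

\emph{Step 3: summation.} We bound $\F_A$ from below by its integral over the discs $D(a,s_1)$ for isolated $a\in S$, and over the final discs of all other vortices. These discs are disjoint. On those of the first kind $|A|\le C\La/s_2$, because $h_a$ is constant there. Those of the second kind have radius at most $s_0$. In both cases $\|Au\|_{L^2}\le\La^Ce^{-\sqrt\La}$ and $\|\nabla u\|_{L^2}\le\La^C$ on the disc. Hence \eqref{ball} and Lemma \ref{lem:iso} remain valid for $\F_A$.

We now collect the contribution of each vortex to \eqref{square} and \eqref{Xi}, divided by $2\pi$. We use Lemma \ref{lem:sel} and $0\le\chi\le1$.
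\begin{itemize}
\item A vortex $a\notin S$, of either sign, contributes at least $(0.9-0.51-o(1))\La y_a\ge\La y_a/3$.
\item An isolated $a\in S$ contributes at least
\[
y_a\Big(\log\frac{s_1\sqrt{y_a}}\eta+\frac\gamma\pi\Big)+F_0(y_a)+h(a)-o(1)=\phi(y_a)+\sum_{b\in S,\,b\ne a}h_b(a)-o(1).
\]
\item Any other $a\in S$ contributes at least the same amount minus $C\sqrt\La$.
\end{itemize}
We have $h_b(a)\ge G^\La(a,b)$ in all cases, and $h_b(a)\ge G^\La(a,b)+c\La$ if $|a-b|\le s_2$. So a member of $S$ that has another member within distance $s_2$ has a surplus $c\La$. Every other non-isolated member lies within $s_2$ of a vortex $b\notin S$, and this vortex has a surplus $\La y_b/3\ge c\La$. A given $b$ is used in this way at most $C$ times. These surpluses absorb the losses $C\sqrt\La$, and we obtain
\[
\E'\ge2\pi\HH(S)-o(1)|S|+c\La\mathcal D-C\La^{-3}\F .
\]
Since $\HH(S)\le C\La|S|$, the factor $1-\La^{-2}$ only affects the term $o(1)|S|$. This proves the proposition. \qed

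\section{Asymptotics for the Vorticity}\label{sec:vort}

We set $\delta=\La^{-1/2}$. Except in the first half of the proof of Theorem \ref{thm:crit}, we assume $\liminf\la>0$.

\subsection{Almost minimizers of the renormalized energy}

By \eqref{phi}, $\phi\ge-C\la$ on $K$. Two points of the same cell interact by at least $c$. A cell with $k$ points therefore contributes at least $ck(k-1)-C\la k$ to $\HH$, and so
\begin{equation}\label{coercive}
\HH(X)\ge\la|X|-CP\la^2 .
\end{equation}
In particular $\HH$ has minimizers, and they have at most $CP\la$ points.

For a configuration $X'$ and $a\in X'$ put
\[
U=\phi+2\sum_{b\in X'}G^\La(\cdot,b),\qquad U_a=U-2G^\La(\cdot,a).
\]
Given $0\le\alpha\le1$, we call $X'$ \emph{$\alpha$-stable} if for all $a\in X'$ and $z\in K$
\begin{equation}\label{stable}
U_a(a)\le\alpha,\qquad U(z)\ge-\alpha,\qquad U_a(z)\ge U_a(a)-2\alpha .
\end{equation}
These conditions limit the gain from removing, adding or moving one point. Minimizers are $0$-stable.

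Let $h_0=\int G(\cdot,a)\,d\nu_0(a)$ and $\zeta=\phi_0+2h_0$. By Lemma \ref{lem:obst}, $\zeta$ vanishes on the band and $\zeta\ge c\La\dist(\cdot,\text{band})^2$ on $K$. The proof of the first item below is Lieb's separation argument, see \cite{RNS}.

\begin{lem}[\textbf{Stable configurations}]\label{lem:stable}\mbox{}\\
Let $X'$ be $\alpha$-stable.
\begin{enumerate}
\item Its points are at mutual distances at least $c\delta$.
\item Each $a\in X'$ satisfies $\zeta(a)\le C$ and $\dist(a,\text{band})\le C\delta\,(\alpha+\la/\La)^{1/2}$.
\item For $f\in C_c^2(\Sigma)$,
\[
\Big|\sum_{a\in X'}f(a)-\int f\,d\nu_0\Big|\le C\log\La\,\|\LL f\|_{L^1}+C\La^{-3}\sum_{\text{cells }Q}\|\LL f\|_{L^\infty(Q)} .
\]
\item $\HH(X')=\half\int\phi_0\,d\nu_0+O\big((|X'|+P\la)\log\La\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\phi(y_a)\le U_a(a)\le1$, all points satisfy $2y_1\le y_a\le1-2y_1$.

1. Suppose that $|a-b|\le\tau\delta$, with $\tau$ small and fixed. We compare $U_a(a)$ with the average of $U_a$ over $\dd D(b,\delta)$ for the $\LL$-harmonic measure seen from $a$. The terms coming from points other than $b$ are superharmonic, so their value at $a$ is at least their average. The term $\phi$ differs from its average by $O(\La\delta^2)=O(1)$. The term $2G^\La(\cdot,b)$ exceeds its average by at least $2y_b\log(1/\tau)-C$. For small $\tau$ this contradicts the third condition in \eqref{stable}.

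2. Let $q=2\sum_{b\ne a}G^\La(\cdot,b)-2h_0$. This function vanishes on $\dd\Sigma$ and is superharmonic outside the band. On $K$ it equals $U_a-\zeta-(\phi-\phi_0)$. Since $|\phi-\phi_0|\le C|y-\half|$, on the band we have
\[
q\ge U_a(a)-2\alpha-C\la/\La .
\]
The right-hand side is negative, so by the maximum principle the inequality holds in all of $\Sigma$. Evaluating it at $a$ gives $\zeta(a)\le2\alpha+C\la/\La+C\dist(a,\text{band})$. Both claims follow.

3. Let $h=\sum_aG(\cdot,a)$. The second condition in \eqref{stable} gives $h\ge h_0-C$ on the band. By the maximum principle this holds everywhere.

Let $\tilde h$ be obtained from $h$ by truncating each $G(\cdot,a)$ at its minimum over $\dd D(a,\La^{-2})$. The first condition in \eqref{stable} gives $\sum_{b\ne a}G(a,b)\le h_0(a)+C$. Near $a$, this sum and $h_0$ have gradients $O(\La)$. Hence $\tilde h\le h_0+C\log\La$ on $D(a,2\La^{-2})$. Outside these discs $\tilde h-h_0$ is subharmonic, so the bound holds everywhere. We have shown that
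\begin{equation}\label{hh0}
|h-h_0|\le C\log\La+(h-\tilde h),\qquad\int_Q(h-\tilde h)\le C\La^{-3}\ \text{ for each cell }Q .
\end{equation}
The quantity to be estimated equals $\frac1{2\pi}\int(h-h_0)\LL f$, so the claim follows.

4. Evaluating $U\ge-1$ at distance $\La^{-2}$ from $a$ shows that $U_a(a)\ge-C\log\La$. By item 2, $\phi(y_a)=-2h_0(a)+O(1)$. Therefore
\[
\HH(X')=\half\sum_a\big(\phi(y_a)+U_a(a)\big)=-\sum_ah_0(a)+O(|X'|\log\La).
\]
By \eqref{hh0}, $\sum_ah_0(a)=\int h\,d\nu_0=\int h_0\,d\nu_0+O(P\la\log\La)$. Finally, $h_0=-\phi_0/2$ on the band.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
By Lemma \ref{lem:stable}, Proposition \ref{pro:up} applies to a minimizer of $\HH$. Combining it with \eqref{decouple} and Proposition \ref{pro:low}, we get
\[
2\pi\HH(S)-o(1)|S|+c\La\mathcal D+\half\La^{-2}\F\le\pi\ell\,(\gpe-\hat E)\le2\pi\min\HH+o(P\la).
\]
From \eqref{coercive} it follows that $|S|\le CP\la$. This gives the energy asymptotics, together with
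\[
\HH(S)=\min\HH+o(P\la),\qquad\La\mathcal D+\La^{-2}\F=o(P\la).
\]
Let $X$ consist of the isolated members of $S$. Removing a point raises $\HH$ by at most $C\La$, so $\HH(X)=\min\HH+o(P\la)$.

For the discs we take the final discs contained in $\mathcal R$ that meet $\ab$. Apart from the points of $X$, they carry at most $CL\mathcal D=o(P\la)$ vortices. For the sectors we take the bad cells and their neighbors. There are at most $3\La^{-20}\F\le\La^{-16}P$ of them, and each contains at most $C\La$ points of $S$. Item 3 now follows from Lemma \ref{lem:jac}.
\end{proof}

The set $X$ need not be stable, so we modify it, following Ekeland's principle \cite{Ek}. Choose $\alpha\to0$, $\alpha>0$, such that $\HH(X)\le\min\HH+\alpha^2P\la$. Let $X'$ minimize $\HH(X')+\alpha|X\triangle X'|$, where the symmetric difference is counted with multiplicity. Then $X'$ is $\alpha$-stable, and
\begin{equation}\label{ekeland}
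|X\triangle X'|\le\alpha P\la,\qquad\HH(X')\le\min\HH+o(P\la),\qquad N':=|X'|\le CP\la .
\end{equation}
Changing one point affects a bounded number of gaps. It is therefore enough to prove the statements of Theorems \ref{thm:ring} and \ref{thm:band} on the vortices for $X'$.

\begin{proof}[Proof of Theorem \ref{thm:band}]
The value of $\min\HH$ is given by item 4 of Lemma \ref{lem:stable}, and the location of the vortices by item 2. Let $f(\theta,y)$ be smooth. We may assume that it has compact support in $0<y<1$. Then $|\LL f|\le C$, and item 3 gives an error $O(P\log\La)=o(n_0P)$. Continuous functions follow by approximation.
\end{proof}

\subsection{A discriminant inequality}

For $N$ points on the unit circle, the classical bound $\prod_{i\ne j}|z_i-z_j|\le N^N$ follows from Hadamard's inequality. We need to know precisely how much can be gained by leaving the circle. In this subsection $N\ge2$ is any integer.

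\begin{pro}[\textbf{Discriminant of points near a circle}]\label{pro:disc}\mbox{}\\
If $z_1,\dots,z_N\in\mathbb C$ and $\prod_j|z_j|=1$, then
\begin{equation}\label{disc}
\log\prod_{i\ne j}|z_i-z_j|\le N\log N+\frac{N^2}8\sum_{j}\Big(|z_j|+\frac1{|z_j|}-2\Big).
\end{equation}
\end{pro}

For even $N$ the constant $N^2/8$ is optimal. Indeed, for $z_j=\exp(2\pi ij/N+(-1)^js)$ the left-hand side equals $N\log N+N\log\cosh(Ns/2)$. The optimization over weights in the proof is the normalization used by Barthe \cite{Ba} and Forster \cite{Fo} in other contexts.

\begin{proof}
We may assume that the points are distinct. For weights $p\in(0,\infty)^N$ put $Z_0=1$ and
\[
Z_k(p)=\det\Big(\sum_jp_jz_j^m\bar z_j^{m'}\Big)_{0\le m,m'<k}=\sum_{|J|=k}\ \prod_{i\ne j\in J}|z_i-z_j|\ \prod_{j\in J}p_j .
\]
The second form is the Cauchy-Binet formula. Let
\[
\Phi_k=\min\Big\{\log Z_k(p):\prod_jp_j=1\Big\}.
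\]
The minimum is attained for $1\le k\le N-1$, because $Z_k(p)$ dominates a multiple of the product of the $k$ largest weights.

The number $\Phi_N$ is the left-hand side of \eqref{disc}. When $\prod_jp_j=1$ we have
\[
Z_1(p)=\sum_jp_j,\qquad Z_{N-1}(p)=e^{\Phi_N}\sum_jp_j^{-1}\prod_{i\ne j}|z_i-z_j|^{-2},
\]
where the last product is over $i$. The arithmetic-geometric mean inequality gives $\Phi_1=\log N$ and $\Phi_{N-1}=\log N+(1-2/N)\Phi_N$. Hence
\begin{equation}\label{tele}
\sum_{k=1}^{N-1}(\Phi_{k+1}+\Phi_{k-1}-2\Phi_k)=\frac2N\Phi_N-2\log N .
\end{equation}

Fix $1\le k\le N-1$ and let $p$ be optimal for $\Phi_k$. Let $\Pi$ be the orthogonal projection of $\mathbb C^N$ onto the span of the vectors $(\sqrt{p_j}\,z_j^m)_j$, $0\le m<k$. For a positive diagonal matrix $M$,
\[
Z_k(Mp)/Z_k(p)=\det\big(\Pi M\Pi|_{\mathrm{ran}\,\Pi}\big).
\]
Differentiating at $M=1$ and using optimality, we see that all diagonal entries of $\Pi$ are equal. They therefore equal $k/N$.

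If $\det M=1$, Jacobi's identity for complementary minors shows that the above determinant also equals that of the compression of $M^{-1}$ to $\ker\Pi$. We apply $\log\det T\le\mathrm{tr}(T-1)$ to both compressions and obtain
\begin{equation}\label{two}
\log\frac{Z_k(Mp)}{Z_k(p)}\le\min\Big\{\frac kN\,\mathrm{tr}(M-1),\ \frac{N-k}N\,\mathrm{tr}(M^{-1}-1)\Big\}.
\end{equation}

Now take $M=\mathrm{diag}(|z_j|)$, and consider the Gram matrix that defines $Z_{k+1}(M^{-1}p)$. Deleting its last row and column leaves the minor $Z_k(M^{-1}p)$. Deleting its first row and column leaves $Z_k(Mp)$. Deleting both leaves $Z_{k-1}(Mp)$. The matrix is Hermitian, so the Desnanot-Jacobi identity gives
\[
Z_{k+1}(M^{-1}p)\,Z_{k-1}(Mp)\le Z_k(M^{-1}p)\,Z_k(Mp).
\]
The weights $Mp$ and $M^{-1}p$ both have product one. Using \eqref{two} for $M$ and for $M^{-1}$, we find
\[
\Phi_{k+1}+\Phi_{k-1}-2\Phi_k\le\frac{\min(k,N-k)}N\,\mathrm{tr}(M+M^{-1}-2).
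\]
We insert this in \eqref{tele} and use $\sum_k\min(k,N-k)\le N^2/4$.
\end{proof}

\subsection{The ring and its breakdown}

Passing to subsequences, we may assume that $\la\delta$ has a limit in $[0,\infty]$. Suppose that the limit is infinite. By separation, at most $CP/\delta=o(P\la)$ points of $X'$ lie within $\delta$ of any circle $y=\bar y$. Item 2 of Theorem \ref{thm:ring} then follows from Theorem \ref{thm:band}. Two cases remain:
\[
\text{(I)}\quad\la\delta\to0,\qquad\qquad\text{(II)}\quad c\le\la\delta\le C .
\]
Put $\hat y_a=y_a-\half$. By Lemmas \ref{lem:stable} and \ref{lem:obst}, $\max|\hat y_a|\le C\delta$ in both cases, and $\max|\hat y_a|=o(\delta)$ in case (I). By separation, any interval of length $\delta$ then contains at most $C$ of the $x_a$. We use this bound in all sums over $b$ below.

\begin{lem}[\textbf{Equidistribution}]\label{lem:equi}\mbox{}\\
In case (II), every interval $J$ of length at most $1$ satisfies
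\begin{equation}\label{discr}
\big|\#\{a\in X':x_a\in J\}-n_0|J|\big|\le C\log^2\La .
\end{equation}
\end{lem}

\begin{proof}
Let $J=[x_1,x_2]$ and $\varrho(y)=(\delta^2+(y-\half)^2)^{1/2}$. Let $H$ be a smooth function that increases from $0$ to $1$ on $[-1,1]$ and is constant on either side. We apply item 3 of Lemma \ref{lem:stable} to
\[
f=H\Big(\frac{x-x_1}{\varrho(y)}\Big)-H\Big(\frac{x-x_2}{\varrho(y)}\Big),
\]
multiplied by a fixed cut-off in $y$ equal to $1$ on $K$. We have $|\LL f|\le C\varrho^{-2}$ where $|x-x_1|\le\varrho$ or $|x-x_2|\le\varrho$, and $|\LL f|\le C$ elsewhere. Thus $\|\LL f\|_{L^1}\le C\log\La$ and $\|\LL f\|_{L^\infty}\le C\La$. On $X'$ and on the band, $f$ agrees with the indicator of $J$ except within $C\delta$ of the endpoints. Those regions have mass $O(1)$ for both measures.
\end{proof}

Define
\[
\Gamma(a,b)=W(x_{ab})-\tfrac14\log\big(1+y_{ab}^2/x_{ab}^2\big),
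\]
extended by continuity to $x_{ab}=0$.

\begin{lem}[\textbf{Expansion near the circle}]\label{lem:exp}\mbox{}\\
In cases (I) and (II),
\begin{equation}\label{expand}
\HH(X')=-\Big(\la+\frac{\la^2}{3\beta}\Big)N'+\frac\beta3\sum_a(y_a-y_*)^2+\sum_{a\ne b}\Gamma(a,b)+o(P\la).
\end{equation}
The same formula holds for every $c\delta$-separated configuration of $O(P\la)$ points that obeys the above bounds on $\hat y_a$ and, in case (II), the estimate \eqref{discr}.
\end{lem}

\begin{proof}
By \eqref{phi}, $\phi(y_a)=-\la-2\la\hat y_a+\frac\beta3\hat y_a^2+O(\delta)$. Let $W_1(x)=\dd_yG_\infty(x;y,\half)|_{y=1/2}$. Lemma \ref{lem:G} and Taylor's formula give
\[
G(a,b)=\Gamma(a,b)+(\hat y_a+\hat y_b)\,W_1\big(\max(|x_{ab}|,\delta)\big)+\text{error}.
\]
With $x=x_{ab}$, the error is
\begin{itemize}
\item $O(\delta\log\La)$ for $|x|<\delta$,
\item $O(\delta^2\log\La+\delta^3/x^2)$ for $\delta\le|x|\le1$,
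\item $O(\delta^2/x^2)$ for $|x|>1$.
\end{itemize}
Its sum over $b$ is $O(\delta\log\La)$. The linear terms add up to $2\sum_a\hat y_a\Theta_a$, where
\[
\Theta_a=\sum_{b\ne a}W_1\big(\max(|x_{ab}|,\delta)\big)=O(1/\delta).
\]
In case (I), the quantities $\hat y_a\Theta_a$, $\la\hat y_a$, $\beta\hat y_a^2$ and $\la^2/\beta$ are all $o(1)$, and \eqref{expand} follows.

In case (II), summation by parts and \eqref{discr} give $\Theta_a=n_0\int_\R W_1+O(\log^3\La)$. By \eqref{Gint} and the symmetry of $G$, $\int_\R W_1=\pi/4$. By Lemma \ref{lem:obst}, $n_0=8\la/(3\pi)+O(1)$. Hence $2\hat y_a\Theta_a=\frac43\la\hat y_a+o(1)$. It remains to note that
\[
\frac\beta3\hat y_a^2-\frac23\la\hat y_a=\frac\beta3(y_a-y_*)^2-\frac{\la^2}{3\beta}.\qedhere
\]
\end{proof}

We apply \eqref{expand} to a regular row on the circle $y=y_*$. In case (I) we use $\lfloor nP\rfloor$ points. In case (II) we use $2\lfloor n_0P/2\rfloor$ points, and recall from Appendix B that $e(n_0)=e(n)+o(\la)$. In both cases we get
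\begin{equation}\label{ringup}
\min\HH\le\Er+o(P\la).
\end{equation}
The next proposition is the matching lower bound.

\begin{pro}[\textbf{Gain from leaving the circle}]\label{pro:key}\mbox{}\\
In case (II), uniformly for $|\bar y-\half|\le C\delta$,
\begin{equation}\label{key}
\HH(X')\ge\Er+\frac\beta3\sum_a(y_a-y_*)^2-\frac{\pi^2n_0^2}4\sum_a(y_a-\bar y)^2-o(P\la).
\end{equation}
\end{pro}

\begin{proof}
\emph{Step 1: averaging over windows.} We view points as complex numbers $x+iy$. Let $J$ be an interval of length one. It contains $N_J=n_0(1+o(1))$ of the $x_a$. Let $y_J$ be the mean height of the corresponding points. Applying Proposition \ref{pro:disc} to the numbers $e^{-2\pi i(a-iy_J)}$, we obtain
\[
\sum_{a\ne b,\ x_a,x_b\in J}\log|2\sin\pi(a-b)|\le N_J\log N_J+\frac{N_J^2}2\sum_{x_a\in J}\sinh^2\pi(y_a-y_J).
\]
The last sum is at most $(\pi^2+o(1))\sum_{x_a\in J}(y_a-\bar y)^2$. We integrate over all positions of $J$. With
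\[
T(z)=-\max(1-|x|,0)\,\log|2\sin\pi z|,
\]
the result is
\begin{equation}\label{window}
\frac12\sum_{a\ne b}T(a-b)\ge-\frac{N'}2\log n_0-\frac{\pi^2n_0^2}4\sum_a(y_a-\bar y)^2-o(P\la).
\end{equation}

\emph{Step 2: the remainder.} For real $x$ put $V(x)=W(x)-\half T(x)$. We have $|\sin\pi z|^2=\sin^2\pi x+\sinh^2\pi y$ and $\sinh^2\pi y/\sin^2\pi x\ge y^2/x^2$. Therefore
\[
\Gamma(a,b)-\half T(a-b)\ge V(x_{ab})-\tfrac14\min(|x_{ab}|,1)\log\big(1+y_{ab}^2/x_{ab}^2\big).
\]
The sum over $b$ of the last term is $O(\delta\log\La)$.

The function $V$ is even and continuous, and it decays exponentially. It satisfies
\[
V(0)=\half\big(R(\half)+\log2\pi\big),\qquad\int_\R V=\int_\R W=\frac{3\pi}{16}.
\]
It is smooth except at $0$ and $\pm1$. At distance $s$ from these points, $|V'|\le C(1+|\log s|)$ and $|V''|\le C/s$.

Let $\sigma=\sum_a\delta_{x_a}-n_0\,dx$, extended periodically to $\R$. Let $\tilde V$ be a mollification of $V$ at scale $\La^{-2}$, so that $\int(1+x^2)|\tilde V''|\le C\log\La$. In the next formula $x$ runs over one period and $x'$ over $\R$, and $\sigma(x',x]$ denotes the mass of the interval between them. Two integrations by parts and \eqref{discr} give
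\[
\iint\tilde V(x-x')\,d\sigma(x)\,d\sigma(x')=\frac12\iint\tilde V''(x-x')\,\sigma(x',x]^2\,dx\,dx'=O(P\log^5\La).
\]
Replacing $\tilde V$ by $V$ changes the left-hand side by $O(Pn_0^2\La^{-2}\log\La)$. Hence
\begin{equation}\label{Vsum}
\sum_{a\ne b}V(x_{ab})=\frac{3\pi}{16}\big(2n_0N'-n_0^2P\big)-N'V(0)+o(P\la).
\end{equation}

\emph{Step 3: conclusion.} We insert \eqref{window} and \eqref{Vsum} in \eqref{expand}. Since $\frac{3\pi}8n_0=\la+O(1)$, the total coefficient of $N'$ is $O(\log\La)$. Also $N'=n_0P+O(P\log^2\La)$, so we may replace $N'$ by $n_0P$. By \eqref{easym}, the terms that do not involve the heights then add up to
\[
P\Big(e(n_0)-\frac{\la^2}{3\beta}n_0\Big)+o(P\la)=\Er+o(P\la).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
In case (II) we have $\beta/3\sim L$ and $\pi^2n_0^2/4\sim16\la^2/9$. These two quantities cross when $\la/\sqrt L=3/4$.

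\emph{Item 1.} We claim that
\begin{equation}\label{flat}
\La\sum_a(y_a-y_*)^2=o(P\la).
\end{equation}
In case (I) this is immediate. In case (II) it follows from \eqref{key} with $\bar y=y_*$, together with \eqref{ekeland} and \eqref{ringup}.

To obtain the spacing we use convexity, as for the one-dimensional log gas \cite{SS3}. Let $n'=N'/P$. Fix $\tau>0$ smaller than half the separation constant, and so small that $2\tau\delta n'\le1$. Let $\tilde W$ be the even function that equals $W$ on $[\tau\delta,\infty)$ and equals the tangent of $W$ at $\tau\delta$ on $[0,\tau\delta]$. It is convex on $[0,\infty)$.

If $|x_{ab}|<\tau\delta$, then $|y_{ab}|\ge c\delta$ and $\Gamma(a,b)\ge\tilde W(x_{ab})-C$. Thus for all pairs
\[
\Gamma(a,b)\ge\tilde W(x_{ab})-\frac{C\,y_{ab}^2}{\max(|x_{ab}|,\delta)^2}.
\]
By \eqref{flat}, the last term has sum $o(P\la)$.

Order the abscissas and extend them by $x_{i+N'}=x_i+P$. For each $k\ge1$, the mean of $x_{i+k}-x_i$ over $i$ is $k/n'$. Jensen's inequality for each $k$, inserted in \eqref{expand}, gives
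\[
\HH(X')\ge Pe(n')-\frac{\la^2}{3\beta}N'+2\mathcal J-o(P\la),\qquad\mathcal J:=\sum_{i=1}^{N'}\big(\tilde W(x_{i+1}-x_i)-W(1/n')\big)\ge0 .
\]
We have $\frac{\la^2}{3\beta}(N'-nP)=o(P\la)$. In case (I) this holds because $\la^2/\beta\to0$, and in case (II) by Lemma \ref{lem:equi}. Comparison with \eqref{ringup} now yields
\[
\min\HH=\Er+o(P\la),\qquad e(n')\le e(n)+o(\la),\qquad\mathcal J=o(P\la).
\]
The second relation implies $n'/n\to1$. For bounded $\la$ this follows from strict convexity, and for $\la\to\infty$ from \eqref{easym}. Finally, $W''\ge cn'^2$ on $[1/(2n'),2/n']$, so that
\[
\sum_i\min\big\{1,\,(n'(x_{i+1}-x_i)-1)^2\big\}\le C\mathcal J=o(N').
\]
Together with \eqref{flat}, this proves \eqref{crystal}.

\emph{Item 2.} Only case (II) is left. Take $2\lfloor n_0P/2\rfloor$ equally spaced abscissas, with heights alternating between $y_*+\xi/n_0$ and $y_*-\xi/n_0$. Recall that $\prod_{k\ge1\text{ odd}}(1+4\xi^2/k^2)=\cosh\pi\xi$. By Lemma \ref{lem:exp}, this configuration has energy
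\[
\Er+n_0P\Big(\frac{\beta\xi^2}{3n_0^2}-\frac12\log\cosh\pi\xi+o(1)\Big).
\]
By assumption $\limsup\beta/(3n_0^2)<\pi^2/4$. A small fixed $\xi$ therefore gives $\min\HH\le\Er-cP\la$.

It follows from \eqref{key} that $\La\sum_a(y_a-\bar y)^2\ge cN'$ whenever $|\bar y-\half|\le C\delta$. The terms of this sum are bounded, so a fixed fraction of them is bounded below. For all other values of $\bar y$, every point of $X'$ is at distance at least $\delta$ from the circle $y=\bar y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Suppose that $\limsup t<0$, so that $\la\le-c$. By \eqref{phi}, $\phi\ge c$ on $K$. Proposition \ref{pro:low}, and Proposition \ref{pro:up} with $X=\emptyset$, give
\[
\half\La^{-2}\F[u]\le\pi\ell\,(\gpe-\hat E)\le C/P .
\]
This proves the energy bound, and shows that $\F[u]\le C\eta^2L^4$.

The minimizer satisfies the Euler-Lagrange equation of \eqref{scaled} with Neumann boundary condition. The zeroth order term of this equation is $\eta^{-2}r^2(|\psi|^2-Y-m')\psi$, where $m'$ is a multiplier. The energy bound, written as in Appendix A, controls the kinetic energy of $\psi$ by $C\La^2P$. It also gives
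\[
\int r^2\Big((|\psi|^2-\max(Y,0))^2+\max(-Y,0)|\psi|^2\Big)\le C\eta^2\La^2P .
\]
Testing the equation with $\psi$ yields $|m'|\le C$. The maximum principle then gives $|\psi|\le C$, and elliptic estimates at scale $\eta$ give $|\nabla(gu)|+|g'|\le C/\eta$ for $0\le y\le1$. Hence $|\nabla u|\le L^C/\eta$ for $y\ge1/(2L)$. A zero of $u$ in $\{y\ge1/L\}$ would thus force $\F[u]\ge L^{-C}$, which is impossible.

If $\liminf t>0$, then $\liminf\la>0$. Along subsequences, item 1 of Theorem \ref{thm:ring} or Theorem \ref{thm:band} applies and gives $N\ge cP\la$.
\end{proof}

\appendix
\section{The Giant Vortex Profile}

\begin{proof}[Proof of Lemma \ref{lem:g}]
Write $B=\beta(Y-q)$, where the real parameter $q$ replaces $\omega$. Let $Y^\pm$ be the positive and negative parts of $Y$. Up to constants, \eqref{Ehat} is the minimization of
\[
\int_{-1}^1g'^2+B^2g^2+\frac{r^2}{2\eta^2}\big((g^2-Y^+)^2+2Y^-g^2\big)\qquad\text{under}\qquad\int_{-1}^1r^2g^2=\half .
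\]
For given $g$, the best $q$ is the mean of $Y$ with weight $g^2$. So $q$ is bounded, and a minimizing pair with $g>0$ exists.

Take $q=0$ and $g^2$ proportional to $\min(Y^+,(Y^+)^2/\eta)$. This shows that the minimum is at most $C\La^2$. Hence
\begin{equation}\label{L2}
\int_{-1}^1(g^2-Y^+)^2+Y^-g^2\le C\eta^2\La^2 .
\end{equation}
Testing \eqref{ELg} with $g$ gives $|m|\le C\eta\La$.

The equation reads $g''=\eta^{-2}r^2(g^2-\tilde Y)g$, where $\tilde Y=Y+m-\eta^2B^2/r^2$ is strictly increasing. Suppose that $g'<0$ on a maximal interval $(t_1,t_2)$. Then $g''(t_1)\le0\le g''(t_2)$, so $g^2(t_1)\le\tilde Y(t_1)<\tilde Y(t_2)\le g^2(t_2)$, which is absurd. Thus $g$ is nondecreasing. Moreover $g''(1)\le0$ gives $g^2\le1+m$.

Since $g^2$ is monotone and $Y^+$ is Lipschitz, this upper bound and \eqref{L2} imply $\|g^2-Y^+\|_\infty\le C(\eta\La)^{2/3}$. It follows that $q=\frac23+O(\eta^{1/2})$, and hence that $|F-F_0|\le C\La\eta^{1/2}$ on $[0,1]$.

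On $[-1,-\frac14]$ we have $g''\ge c\eta^{-2}g$, which gives the exponential bound. On $[-1,-\eta^{1/3}]$ we have $g''\ge g/\eta$. Comparison with a hyperbolic cosine shows that $\int_{-1}^yg^2\le C\eta^{1/2}g^2(y)$ on this interval. By monotonicity, $\int_{-1}^yg^2\le C(\max(y,0)+\eta^{1/3})g^2(y)$ for all $y$. Together with $|B|\le C\La$ and $F(1)=0$, this gives the bound on $|F|$.
\end{proof}

\section{The Green Function and the Obstacle Problem}

\begin{lem}[\textbf{Properties of the Green function}]\label{lem:G}\mbox{}\\
Let $a=(x',y')\in K$ and $z=(x,y)$. For $y$ in a compact subset of $(0,1)$ and $|z-a|\le3$,
\[
G(z,a)=\sqrt{yy'}\,\big(-\log|z-a|+R_1(z,a)+R_2(z,a)\,|z-a|^2\log|z-a|\big),
\]
where $R_1,R_2$ are smooth and $R_1(a,a)=R(y')$. For $|z-a|\ge c$, the function $y^{-2}G(z,a)$ and each of its derivatives are $O(e^{-|x-x'|})$, up to the boundary. Moreover $G>0$, and for $y\le y'$
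\begin{equation}\label{Gint}
\int_\R G_\infty(x;y,y')\,dx=\pi y^2(1-y'^2).
\end{equation}
\end{lem}

\begin{proof}
Separation of variables in $y$ gives \eqref{Gseries}. The Fourier transform in $x$ gives instead
\[
G_\infty(x;y,y')=\sqrt{yy'}\,Q_{1/2}\Big(1+\frac{x^2+(y-y')^2}{2yy'}\Big)-2yy'\int_0^\infty\frac{K_1(k)}{I_1(k)}I_1(ky)I_1(ky')\cos(kx)\,dk .
\]
The first term is the classical stream function of a circular vortex filament, and the second one is smooth. The Legendre function has the form $Q_{1/2}(1+s)=A_1(s)\log s+A_2(s)$, with $A_1,A_2$ smooth, $A_1(0)=-\half$ and $A_2(0)=\frac52\log2-2$. This proves the local expansion.

Away from $a$, the function $y^{-2}G$ is harmonic in $\R^5$ when $y$ is regarded as the radial variable in $\R^4$. This gives regularity up to $y=0$. The decay follows from \eqref{Gseries} and $j_1>1$. Finally, the left-hand side of \eqref{Gint} is the Green function of $-\dd_yy^{-1}\dd_y$ on $(0,1)$, multiplied by $2\pi$.
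\end{proof}

By \eqref{Gseries}, $W$ is a combination of decaying exponentials with nonnegative coefficients. It is therefore strictly convex on $(0,\infty)$, and $W''(x)\ge c/x^2$ on bounded intervals. Each function $\nu\mapsto\nu W(k/\nu)$ is strictly convex too, and hence so is $e$. Also $e(\nu)=-\la\nu+o(\nu)$ as $\nu\to0$.

We have $\int_\R W=3\pi/16$, and $W(x)=\half(R(\half)-\log|x|)+O(x^2\log|x|)$ near $0$. The Euler-Maclaurin and Stirling formulas give, as $\nu\to\infty$ and uniformly in $\la$,
\begin{equation}\label{easym}
e(\nu)=\frac{3\pi}{16}\nu^2-\la\nu-\frac\nu2\Big(\log(2\pi\nu)+R(\half)+o(1)\Big).
\end{equation}
As $\la\to\infty$ it follows that $n\sim8\la/(3\pi)$. It also follows that $e(\nu)=e(n)+o(\la)$ whenever $\nu=8\la/(3\pi)+O(1)$.

\begin{lem}[\textbf{The obstacle problem}]\label{lem:obst}\mbox{}\\
Let $\la>0$. The function $\zeta=\phi_0+2h_0$ vanishes on the band, and $\zeta\ge c\La\dist(\cdot,\text{band})^2$ on $K$. The numbers $\half-y_-$ and $y_+-\half$ are of order $\la/\La$. Both $n_0$ and the values of $h_0$ on the band are of order $\la$. If $\la\ll\La$, then $n_0=8\la/(3\pi)+O(\la^2/\La)$.
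\end{lem}

\begin{proof}
The left-hand side of the second equation in \eqref{ypm} decreases from $1/6$ to $0$ on $[\half,1]$. So $y_+$ is well defined.

The equations \eqref{ypm} state that $\phi_0/y^2$ is stationary at $y_-$ and that $\phi_0/(1-y^2)$ is stationary at $y_+$. Hence $-\phi_0/2$ extends from the band to a $C^1$ function that is a multiple of $y^2$ on $[0,y_-]$ and a multiple of $1-y^2$ on $[y_+,1]$. Both of these functions are $\LL$-harmonic, and $\LL(-\phi_0/2)=\beta-\La/(2y^2)$. The extension is therefore $h_0$.

For $y\le y_-$ one finds $\zeta=\frac23\beta y(y-y_-)^2$. For $y\ge y_+$ we have $(\zeta'/y)'=2\beta-\La/y^2\ge\beta$, and $\zeta(y_+)=\zeta'(y_+)=0$. This proves the lower bound on $\zeta$.

The remaining claims follow from $\La/\beta=\frac16-2\la/\beta$ and \eqref{Gint}. In particular, for $\la\ll\La$,
\[
y_-=\frac12-\frac{3\la}\beta+O\Big(\frac{\la^2}{\La^2}\Big),\qquad y_+=\frac12+\frac{5\la}\beta+O\Big(\frac{\la^2}{\La^2}\Big),
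\]
and the density of $\nu_0$ on the band is $\beta/(3\pi)+O(\la)$.
\end{proof}

\end{document}
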